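\documentclass[12pt,a4paper]{amsart}
\usepackage[top=1.15in, bottom=1.15in, left=1.17in, right=1.17in]{geometry}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Fibrations of $2$-Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We prove that a Fano manifold with nef second Chern character and without birational contractions is a product of a complete flag variety and of manifolds of Picard number one. This answers, for manifolds without birational contractions, the question whether $2$-Fano manifolds have Picard number one. For an arbitrary $2$-Fano manifold, we prove that at most one extremal ray is of fibre type.
\end{abstract}
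\maketitle
\parindent0pt

\section{Introduction}

Fano manifolds with a positive second Chern character were introduced by de Jong and Starr \cite{JS1,JS2}, in their search for a class of varieties in which rational surfaces behave as rational curves do in Fano manifolds. Following \cite{AC2}, a complex Fano manifold $X$ is called \emph{$2$-Fano} if $\ch_2(T_X)\cdot S>0$ for every surface $S\subset X$, and \emph{weakly $2$-Fano} if $\ch_2(T_X)\cdot S\geq 0$ for every surface $S\subset X$.\\[1ex]
Both conditions are restrictive. The minimal rational curves through a general point of a $2$-Fano manifold are parametrized by Fano manifolds \cite{AC1}, and classifications are available for large index \cite{AC2} and for homogeneous spaces of Picard number one \cite{HF}. All known $2$-Fano manifolds have Picard number one, and Araujo and Castravet ask in \cite{AC2} whether this is always the case. The question has been studied mostly for toric varieties, by combinatorial methods; see for example \cite{SS,Tor}.\\[1ex]
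In this paper we answer it for all Fano manifolds \emph{without birational contractions}, that is, those all of whose extremal rays are of fibre type, or equivalently, on which all effective divisors are nef. We make no assumption on dimension, index or symmetry. The answer follows from a structure theorem: a weakly $2$-Fano manifold without birational contractions is a product of a complete flag variety and of manifolds of Picard number one (see Theorem \ref{mainthm}).\\[1ex]
We do not settle the question in the presence of birational contractions. For an arbitrary $2$-Fano manifold, we prove that every contraction which does not contract the minimal rational curves is birational, and we locate its exceptional locus. In particular, at most one extremal ray is of fibre type (see Theorem \ref{oneray}).\\[1ex]
The canonical class of a space of rational curves was related to the second Chern character in \cite{JS3} and \cite{AC1}. We apply this relation to the minimal curves meeting a fixed curve whose class lies on the boundary of the Mori cone, and confront it with the principle, going back to \cite{KMM}, that a relative anticanonical class cannot be ample. The main work lies in controlling the degenerate members of this family, for which we use Givental's passage from stable maps to tuples of polynomials \cite{Gi,LLY}. The distribution spanned by minimal curves is a tool of Hwang and Mok \cite{HM}. The final splitting is an instance of the structure theory of foliations with nef anticanonical class \cite{Dr,Ou}; we include a short direct proof in our setting.\\[1ex]
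Section \ref{s1} collects the facts we need on minimal families and on semipositivity. In Section \ref{s2} we establish a degree inequality for ruled surfaces swept out by minimal curves. The two theorems are derived from it in Section \ref{s3}, and Section \ref{s4} applies them to homogeneous spaces and to subvarieties of products, and discusses the role of the hypotheses.

\section{Recollections on minimal rational curves}\label{s1}

\subsection{Minimal families}

Let $X$ be a complex Fano manifold. A contraction of $X$ is a surjective morphism with connected fibres onto a normal projective variety. A non-constant map $f:\mathbb{P}^1\rightarrow X$ is free if $H^1(f^*T_X(-1))=0$. A general deformation of a free curve meets any given dense open set and avoids any given subset of codimension two \cite[II.3]{Ko}.\\[1ex]
Fix a face of the Mori cone containing the class of a free curve, for example the whole cone, or an extremal ray of fibre type. Among the free curves with class in this face, choose one of minimal anticanonical degree. We denote its class by $\beta$ and put
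$$a=-K_X\cdot\beta,\qquad d=a-2\geq 0.$$
The irreducible component $M$ of the space of stable maps $\overline{M}_{0,0}(X,\beta)$ containing this curve is called a \emph{minimal family}. Let $U\subset\overline{M}_{0,1}(X,\beta)$ be its preimage, an irreducible projective variety, and let $\ev:U\rightarrow X$ be the evaluation map.\\[1ex]
We denote by $U^{\rm fr}\subset U$ the open set of free maps with irreducible source. By minimality, these maps are birational onto their images, and thus have no automorphisms. The map $\ev$ is smooth of relative dimension $d$ on $U^{\rm fr}$.\\[1ex]
Let $X^\circ$ be a dense open set such that all rational curves of anticanonical degree at most $a$ meeting $X^\circ$ are free; such a set exists by \cite[II.3]{Ko}. If a member of $M$ meets $X^\circ$, then one of its components is free and has class in our face, so it is the only component. Thus
$$\ev^{-1}(X^\circ)\subset U^{\rm fr}.$$

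\subsection{Tautological classes}\label{taut}

A family of one-pointed stable maps consists of a family of curves $p:S\rightarrow T$, a section $\Sigma\subset S$ and a map $f:S\rightarrow X$. We denote by $\Psi$ the conormal bundle of $\Sigma$, and define
$$\psi=c_1(\Psi),\qquad \kappa=p_*f^*\ch_2(T_X)=\tfrac12c_1\big(Rp_*f^*(T_X\oplus\Omega_X)\big).$$
These define $\mathbb{Q}$-Cartier classes on $U$, and we use the same symbols for their pullbacks. If $T$ is a projective curve, then $\kappa\cdot T=\ch_2(T_X)\cdot f_*[S]$. Thus $\kappa$ is nef if $X$ is weakly $2$-Fano.\\[1ex]
On $U^{\rm fr}$, we have the exact sequence of vector bundles
\begin{equation}\label{seq}
0\rightarrow p_*T_p(-\Sigma)\rightarrow p_*f^*T_X(-\Sigma)\rightarrow T_{U^{\rm fr}/X}\rightarrow 0.
\end{equation}
The first term is an extension of $\mathcal{O}$ by $\Psi$. Since $K_p=-2\Sigma-p^*\psi$, the second term has first Chern class $\kappa+\frac a2\psi$ by Grothendieck--Riemann--Roch. This gives the formula of \cite{JS3,AC1}:
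\begin{equation}\label{can}
-K_{U^{\rm fr}/X}\sim_\mathbb{Q}L|_{U^{\rm fr}},\qquad\mbox{where }L=\kappa+\tfrac d2\psi.
\end{equation}

To describe $\psi$ on all of $U$, we fix an embedding $X\subset\mathbb{P}^N$ with hyperplane class $H$, and put $e=H\cdot\beta$. Locally on $T$, choose a basis $1,z$ of $p_*\mathcal{O}(\Sigma)$, and a trivialization of $f^*\mathcal{O}(H)$ along $\Sigma$. Then $z$ is a coordinate on the marked component of each fibre, with the marked point at infinity. The map $f$ gives rise to a polynomial
$$u(z)=u_0z^e+u_1z^{e-1}+\ldots+u_e,\qquad u_i\in\mathbb{C}^{N+1},\quad u_0\not=0,$$
depending regularly on the point of $T$. It describes $f$ on the marked component, and it vanishes at each node of this component, to order equal to the $H$-degree of the tree attached there \cite{Gi,LLY}.\\[1ex]
By stability, $u$ is never of the form $u_0(z-c)^e$. It follows that
\begin{equation}\label{indep}
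u,\quad \partial_zu,\quad z\partial_zu\qquad\mbox{are linearly independent at each point of }T.
\end{equation}
These three vectors span the tangent space to the orbit of $u$ under the group of scalings and affine changes of $z$. Let $Q$ be the quotient, by this group, of the space of all polynomials with $u_0\not=0$ which are not of the excluded form. We obtain a morphism $U\rightarrow Q$ over $\mathbb{P}^N$, which is injective on $U^{\rm fr}$.\\[1ex]
Where a linear form $\ell$ does not vanish on $u_0$, we can normalize $\ell(u_0)=1$ and $\ell(u_1)=0$. The coordinates of $u_i$ then become sections of $\Psi^{\otimes i}$. Thus $Q\rightarrow\mathbb{P}^N$ is a bundle of weighted projective spaces, and $\psi$ is the pullback of a class on $Q$ which is ample over $\mathbb{P}^N$.

\subsection{Semipositivity}

Let $\pi:W\rightarrow C$ be a surjective morphism from a projective manifold to a smooth curve, and let $F$ be the pullback of a general point. We define $T_\pi=\ker(T_W\rightarrow\pi^*T_C)$ and $K_\pi=-c_1(T_\pi)$.\\[1ex]
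We use the following form of the semipositivity theorem, see \cite[Theorem 3.4]{CP} and \cite[Section 4]{Dr}: if $(W,\Delta)$ is a klt pair and $(K_W+\Delta)|_F\sim_\mathbb{Q}0$, then $K_\pi+\Delta$ is pseudo-effective. The fibres need not be connected here, since $T_\pi$ is unchanged by Stein factorization.

\begin{lemma}\label{semipos} Let $P$ be a nef $\mathbb{Q}$-divisor on $W$ such that $P|_F\sim_\mathbb{Q}-K_F$ is ample. Then $K_\pi+P$ is pseudo-effective. If $P$ is big, then $K_\pi+P-\varepsilon F$ is pseudo-effective for some $\varepsilon>0$.
\end{lemma}

\begin{proof} If $P$ is nef and big, Kodaira's lemma gives $P-\varepsilon F\sim_\mathbb{Q}\Delta$ with $(W,\Delta)$ klt, for small rational $\varepsilon>0$. This proves the second statement. For the first, apply it to the nef and big divisors $P+tF$ and let $t>0$ tend to zero.
\end{proof}

\section{Ruled surfaces}\label{s2}

\subsection{The deformation bundle}\label{defb}

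Let $C$ be a smooth projective curve carrying a family of stable maps in $U$, whose general member belongs to $U^{\rm fr}$. Every curve in $U$ meeting $U^{\rm fr}$ has a finite cover of this kind.\\[1ex]
We now denote by $p:S\rightarrow C$ the minimal resolution of the total space; its fibres are reduced and nodal. Contracting all fibre components which miss $\Sigma$, we obtain a morphism to a $\mathbb{P}^1$-bundle $p_0:S_0\rightarrow C$, which is a composition of point blowups away from $\Sigma$. Let $E_1,\ldots,E_k$ be the total transforms of the exceptional curves, and let $E=\sum_iE_i=K_{S/S_0}$. Each $E_i$ contains an unmarked end component of a fibre, which is not contracted by $f$ by stability. Thus
$$f^*H\cdot E_i\geq 1,\qquad -f^*K_X\cdot E_i\geq 1.$$
We extend the first two terms of (\ref{seq}) to vector bundles on $C$ by
$$\mathcal{A}=p_{0*}T_{p_0}(-\Sigma),\qquad\mathcal{E}=p_*\big(f^*T_X(E-\Sigma)\big).$$
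Note that sections of $\mathcal{E}$ are allowed to have poles along $E$. The bundle $\mathcal{A}$ has rank two and degree $\psi\cdot C=-\Sigma^2$, and $\mathcal{E}$ has rank $a$.\\[1ex]
We have $Rp_*\mathcal{O}(E-\Sigma)=Rp_{0*}\mathcal{O}(-\Sigma)=0$. If $g$ is the genus of $C$ and $\Phi$ is a fibre of $p$, then $K_S\equiv-2\Sigma+E+(2g-2-\psi\cdot C)\Phi$. Riemann--Roch on $S$ therefore gives
\begin{align*}
\chi\big(f^*T_X(E-\Sigma)\big)&=\kappa\cdot C-f^*K_X\cdot\big(E-\Sigma-\tfrac12K_S\big)\\
&=\big(\kappa+\tfrac a2\psi\big)\cdot C-\tfrac12f^*K_X\cdot E+a(1-g).
\end{align*}
The left hand side equals $\deg\mathcal{E}+a(1-g)-l$, where $l$ is the length of the torsion sheaf $R^1p_*(f^*T_X(E-\Sigma))$. Both $l$ and $-f^*K_X\cdot E$ are nonnegative, and they vanish simultaneously only if all fibres are irreducible and free. We obtain:

\begin{lemma}\label{degree} We have $\deg\mathcal{E}\geq(\kappa+\frac a2\psi)\cdot C$. If equality holds, then $C$ maps into $U^{\rm fr}$.
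\end{lemma}

Next we check that the poles along $E$ are invisible in terms of the polynomial $u$. Let $v$ be a local section of $\mathcal{E}$. We pull back the Euler sequence of $\mathbb{P}^N$ to $S$ and twist it by $\mathcal{O}(E-\Sigma)$. Since $Rp_*\mathcal{O}(E-\Sigma)=0$, the section $v$ lifts uniquely to a section $\dot{u}$ of $\mathcal{O}(f^*H+E-\Sigma)^{N+1}$. Locally over $C$, we have $f^*H\sim e\Sigma-\sum_i(f^*H\cdot E_i)E_i$, and thus an inclusion
$$\mathcal{O}(f^*H+E-\Sigma)\subset\mathcal{O}((e-1)\Sigma).$$
So $\dot{u}$ is a polynomial in $z$ with regular coefficients. At a general point of $C$, it is the first order variation of $u$ induced by $v$.\\[1ex]
If $v$ belongs to $\mathcal{A}$ at the generic point, say $v=(c_1z+c_2)\partial_z$, then $\dot{u}=(c_1z+c_2)\partial_zu+c_3u$ for rational functions $c_i$ on $C$. They are regular by (\ref{indep}). To summarize:

\begin{lemma}\label{regular} The variation $\dot{u}$ induced by a local section of $\mathcal{E}$ is regular. A local section of $\mathcal{E}$ which belongs to $\mathcal{A}$ at the generic point is a section of $\mathcal{A}$.
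\end{lemma}

\subsection{Minimal curves of degree two}

From now on, we assume $X$ to be weakly $2$-Fano. If $d=0$, then $\mathcal{E}$ and $\mathcal{A}$ agree at the generic point, so $\mathcal{E}\subset\mathcal{A}$ by Lemma \ref{regular}. Lemma \ref{degree} yields
$$(\kappa+\psi)\cdot C\leq\deg\mathcal{E}\leq\psi\cdot C.$$
As $\kappa$ is nef, we have $\kappa\cdot C=0$, and $C$ maps into $U^{\rm fr}$. Every point of $U$ lies on a curve meeting $U^{\rm fr}$, so $U=U^{\rm fr}$. Hence $\ev$ is finite and \'etale, and it is an isomorphism because $X$ is simply connected. This shows:

\begin{proposition}\label{degtwo} If $d=0$, there is a smooth $\mathbb{P}^1$-fibration $X\rightarrow M$ with fibres of class $\beta$, and $\ch_2(T_X)$ has degree zero on the preimage of every curve in $M$.
\end{proposition}

\subsection{Minimal curves meeting a boundary curve}\label{setup}

We now assume $d\geq 1$. Let $b:\mathbb{P}^1\rightarrow X$ be a non-constant map with the following property:
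\begin{equation}\tag{$*$}
b(\mathbb{P}^1)\mbox{ meets }X^\circ,\mbox{ and some nef divisor }D\mbox{ satisfies }\deg b^*D=0<D\cdot\beta.
\end{equation}
Choose an irreducible component of $\mathbb{P}^1\times_XU$ dominating $\mathbb{P}^1$. Its open subset $W^{\rm fr}$ lying over $U^{\rm fr}$ is smooth over $\mathbb{P}^1$. Let $W$ be a resolution of the component which is an isomorphism over $W^{\rm fr}$, and such that the fibres of $\pi:W\rightarrow\mathbb{P}^1$ have simple normal crossing support. Then $\dim W=d+1$, and all but finitely many fibres of $\pi$ are contained in $W^{\rm fr}$. As before, $F$ denotes a general fibre.

\begin{lemma}\label{nef} The classes $\psi$ and $L$ are nef on $W$, and $L|_F\sim_\mathbb{Q}-K_F$ is ample.
\end{lemma}

\begin{proof} By Section \ref{taut}, the class $\psi$ is nef on all fibres of $\pi$ and ample on $F$. For a curve in $W$ dominating $\mathbb{P}^1$, form the surface $S$ of Section \ref{defb}. The divisor $f^*D$ is nef, it has degree zero on $\Sigma$, and it has positive degree on the fibres of $p$. By the Hodge index theorem, $\Sigma^2\leq 0$. Thus $\psi$ is nef. The remaining claims follow from (\ref{can}), since $\kappa$ is nef and $d\geq 1$.
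\end{proof}

We call a component $\Theta$ of a fibre of $\pi$ \emph{essential} if $\psi^d\cdot\Theta>0$, or equivalently, if $\Theta\rightarrow Q$ is generically finite onto its image. All other components satisfy $\psi^d\cdot\Theta=0$.\\[1ex]
The map $W\rightarrow\mathbb{P}^1\times_{\mathbb{P}^N}Q$ is generically finite onto its image, and for $k\gg 0$ the class $\psi+kF$ is the pullback of an ample class under this map. Let $\sigma\subset W$ be the intersection of the pullbacks of $d$ general members of a very ample multiple. By Bertini's theorem, $\sigma$ is a smooth irreducible curve with $F\cdot\sigma>0$. In the finitely many fibres not contained in $W^{\rm fr}$, it meets precisely the essential components, and it meets them in general points. Pseudo-effective divisors have nonnegative degree on $\sigma$.

\begin{lemma}\label{key} We have $(K_\pi+L)\cdot\sigma\leq 0$. If equality holds, then $\sigma\subset W^{\rm fr}$.
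\end{lemma}

\begin{proof} Let $C\rightarrow\sigma$ be a finite cover as in Section \ref{defb}. Over $W^{\rm fr}$, the sequence (\ref{seq}) gives a surjection $\mathcal{E}\rightarrow T_\pi|_C$ with kernel $\mathcal{A}$. We claim that this map is regular on all of $C$, if the cover is sufficiently ramified.\\[1ex]
The remaining points of $\sigma$ are general points $w$ of essential components $\Theta$. Near $w$, we have analytic coordinates $(t,y_1,\ldots,y_d)$ in which $\Theta=\{t=0\}$ and $\pi$ is a power of $t$. So $T_\pi$ has the basis $\partial_{y_1},\ldots,\partial_{y_d}$. The stack of stable maps is proper and $w$ is general in $\Theta$, so the family of stable maps extends to a neighbourhood of $w$ after extracting a root of $t$. We may assume that $C$ lifts locally to this ramified chart.\\[1ex]
On the chart, we obtain a polynomial $u$ with holomorphic coefficients. Since $\Theta\rightarrow Q$ is generically finite and $w$ is general, the vectors
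$$\partial_{y_1}u,\ \ldots,\ \partial_{y_d}u,\quad u,\quad\partial_zu,\quad z\partial_zu$$
are linearly independent at $w$. Let $v$ be a local section of $\mathcal{E}$. Its variation $\dot{u}$ is a combination of these vectors with meromorphic coefficients, and the first $d$ coefficients are the coordinates of the image of $v$ in $T_\pi|_C$. As $\dot{u}$ is regular by Lemma \ref{regular}, so are the coefficients. This proves the claim.\\[1ex]
The map $\mathcal{E}\rightarrow T_\pi|_C$ is generically surjective, and its kernel is contained in $\mathcal{A}$ by Lemma \ref{regular}. Together with Lemma \ref{degree}, we get
$$\big(\kappa+\tfrac a2\psi\big)\cdot C\leq\deg\mathcal{E}\leq\psi\cdot C-K_\pi\cdot C.$$
This is the desired inequality, and Lemma \ref{degree} also covers the case of equality.
\end{proof}

By Lemmas \ref{semipos} and \ref{nef}, we have the opposite inequality $(K_\pi+L)\cdot\sigma\geq 0$, and it is strict if $L$ is big. Thus $L^{d+1}=0$ and $\sigma\subset W^{\rm fr}$. All terms in the expansion of $L^{d+1}=(\kappa+\frac d2\psi)^{d+1}$ are nonnegative, so we arrive at:

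\begin{proposition}\label{flat} If $d\geq 1$ and $b$ satisfies $(*)$, then
$$\psi^{d+1}=\kappa\cdot\psi^d=0$$
on $W$, and every essential component of a fibre of $\pi$ meets $W^{\rm fr}$.
\end{proposition}

\section{Contractions of $2$-Fano manifolds}\label{s3}

\subsection{Surfaces of degree zero}

We keep the situation of Section \ref{setup}, and turn the numerical statement of Proposition \ref{flat} into an actual surface.\\[1ex]
Every connected component of a fibre of $\pi$ contains an essential component, since $\psi^d$ has positive degree on the fibres of the Stein factorization. It therefore contains a point at which $\pi$ is smooth. The finite part of the Stein factorization is thus \'etale over $\mathbb{P}^1$, and so $\pi$ has connected fibres.\\[1ex]
By (\ref{can}), we have $K_{W/\mathbb{P}^1}+L\sim_\mathbb{Q}V$ for a $\mathbb{Q}$-divisor $V$ supported outside $W^{\rm fr}$. Its components are inessential by Proposition \ref{flat}, so $\lceil V\rceil\cdot\psi^d=0$. For sufficiently large and divisible $m$, put $\Lambda=m\psi+\lceil V\rceil$. Then $\Lambda\cdot\psi^d=0$, and
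$$\Lambda-F\sim_\mathbb{Q}K_W+(\lceil V\rceil-V)+(m\psi+L+F),$$
where the last summand is nef and big. Kawamata--Viehweg vanishing gives $H^1(W,\Lambda-F)=0$. Thus all sections of the very ample divisor $\Lambda|_F=m\psi|_F$ extend to $W$.\\[1ex]
After blowing up the base locus of $|\Lambda|$, which misses $F$, the moving part $\Lambda_0$ is base point free, and it satisfies
$$\Lambda_0^d\cdot F>0,\qquad 0\leq\Lambda_0\cdot\psi^d\leq\Lambda\cdot\psi^d=0.$$
Since $\psi$ is nef and $\psi^d\cdot F>0$, every big class has positive intersection with $\psi^d$. Hence the nef class $\Lambda_0+\kappa$ is not big, which forces $\kappa\cdot\Lambda_0^d=0$. The intersection of $d$ general members of $|\Lambda_0|$ therefore contains a curve which dominates $\mathbb{P}^1$ and on which $\kappa$ has degree zero.\\[1ex]
The image in $X$ of the corresponding ruled surface is irreducible. It contains $b(\mathbb{P}^1)$, on which $D$ has degree zero, and curves of class $\beta$, on which $D$ has positive degree. So it is a surface, and we have shown:

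\begin{proposition}\label{zero} If $d\geq 1$ and some rational curve satisfies $(*)$, then $X$ contains a surface $S$ with $\ch_2(T_X)\cdot S=0$.
\end{proposition}

\begin{theorem}\label{oneray} Let $X$ be a $2$-Fano manifold of dimension at least two, and let $M$ be a minimal family of class $\beta$. Every contraction of $X$ which does not contract $\beta$ is birational, and its exceptional locus is disjoint from $X^\circ$. In particular, $X$ has at most one extremal ray of fibre type.
\end{theorem}

\begin{proof} We have $d\geq 1$ by Proposition \ref{degtwo}. Let $D$ be the pullback of an ample divisor under the contraction; then $D\cdot\beta>0$. By \cite{Ka}, every component of the exceptional locus (which is $X$ itself for a contraction of fibre type) is covered by contracted rational curves. If such a component met $X^\circ$, one of these curves would satisfy $(*)$, contradicting Proposition \ref{zero}. Finally, given two rays of fibre type, we apply this to a minimal family in the first ray and the contraction of the second.
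\end{proof}

\subsection{The relative tangent sheaf}

Now let $X$ be a weakly $2$-Fano manifold without birational contractions, of Picard number at least two. Let $\varphi:X\rightarrow Z$ be the contraction of an extremal ray $R$, and let $M$ be a minimal family for $R$. We assume $d\geq 1$. By the contraction theorem, a line bundle of degree zero on $\beta$ is the pullback of a line bundle on $Z$, and so are its sections. We denote by $T_\varphi\subset T_X$ the saturated subsheaf of vector fields tangent to the general fibres of $\varphi$.\\[1ex]
The derivative at the marked point is a map $\Psi^{-1}\rightarrow\ev^*T_X$. Let $\mathcal{D}_1\subset T_X$ be the saturated subsheaf whose fibre at a general point $x$ is spanned by the images of this map at all points of $\ev^{-1}(x)$. Let $\mathcal{D}_{i+1}$ be the saturation of $\mathcal{D}_i+[\mathcal{D}_1,\mathcal{D}_i]$. This sequence stabilizes at a foliation $\mathcal{F}\subset T_\varphi$.\\[1ex]
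We claim that $\mathcal{F}=T_\varphi$. Consider the algebraic part of $\mathcal{F}$, see \cite[Section 2]{LPT}. It is given by a rational map whose general fibres are tangent to $\mathcal{F}$, and which contracts every subvariety through a very general point that is tangent to $\mathcal{F}$. A general member of $M$ is tangent to $\mathcal{F}$ and avoids the indeterminacy locus. So the linear system defining the map has degree zero on $\beta$. The map therefore factors through $\varphi$, and the claim follows.\\[1ex]
Let $R'\not=R$ be another extremal ray. It is of fibre type, so it contains the class of a free curve; let $b$ be a general deformation of this curve. Then $b$ satisfies $(*)$, with $D$ a supporting divisor of $R'$, and all $\mathcal{D}_i$ are subbundles of $T_X$ along $b(\mathbb{P}^1)$.\\[1ex]
Suppose that $b^*\mathcal{D}_1$ has a quotient $\mathcal{O}(-k)$ with $k>0$. By definition of $\mathcal{D}_1$, the composition
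$$\Psi^{-1}\rightarrow\pi^*b^*\mathcal{D}_1\rightarrow\pi^*\mathcal{O}(-k)$$
is non-zero for a suitable choice of the component $W$. Then $\psi-kF$ is $\mathbb{Q}$-effective on $W$, and $\psi^{d+1}\geq kF\cdot\psi^d>0$. This contradicts Proposition \ref{flat}, so $b^*\mathcal{D}_1$ is nef.\\[1ex]
The Lie bracket induces $\mathcal{O}_X$-linear maps $\mathcal{D}_1\otimes\mathcal{D}_i\rightarrow\mathcal{D}_{i+1}/\mathcal{D}_i$, which are surjective at a general point of $b(\mathbb{P}^1)$. By induction, all $b^*\mathcal{D}_i$ are nef, and in particular so is $b^*T_\varphi$. Thus $c_1(T_\varphi)$ is nonnegative on $R'$. Since moreover $c_1(T_\varphi)\cdot\beta=a>0$, the cone theorem gives:

\begin{lemma}\label{relnef} The class $P=c_1(T_\varphi)$ is nef.
\end{lemma}

\subsection{The product decomposition}

As $X$ is Fano, the class $P$ is semiample. Let $\gamma:X\rightarrow Y$ be the associated contraction, and let $r=\dim X-\dim Z$. Since $P$ is positive on $R$, the map
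$$(\varphi,\gamma):X\rightarrow Z\times Y$$
is finite, and $\dim Y\geq r$. We show that it is an isomorphism.\\[1ex]
Let $C\subset Z$ be a general complete intersection curve, and let $\pi:\varphi^{-1}(C)\rightarrow C$ be the restriction of $\varphi$. Its source is smooth, and $K_\pi$ is the restriction of $-P$. If $\dim Y>r$, two general fibres of $\varphi$ have different images in $Y$, so $P$ is big on $\varphi^{-1}(C)$. By Lemma \ref{semipos}, the class $-\varepsilon F$ would be pseudo-effective, which is absurd. Thus $\dim Y=r$, and a general fibre $G$ of $\gamma$ is a connected manifold which is finite and surjective over $Z$.\\[1ex]
The derivative of $\gamma$ maps $T_\varphi|_G$ to the trivial normal bundle of $G$. Its determinant is a non-zero section of the numerically trivial divisor $-P|_G$, and hence vanishes nowhere. So $G\rightarrow Z$ is \'etale at all points of $G$ where $\varphi$ is smooth.\\[1ex]
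A prime divisor in $X$ which does not dominate $Z$ has degree zero on $\beta$, and is therefore the scheme-theoretic preimage of a Cartier divisor in $Z$. It follows that the preimage of the singular locus of $Z$ has codimension at least two, and that $\varphi$ is smooth in codimension one. The first fact implies that the smooth locus of $Z$ is simply connected, since $X$ is and $\varphi$ has connected fibres. The second implies, by purity of the branch locus, that $G\rightarrow Z$ is \'etale over this locus. Thus $G\rightarrow Z$ has degree one, and $(\varphi,\gamma)$ is a finite birational map onto a normal variety. We obtain:

\begin{proposition}\label{split} If $d\geq 1$, then $X\simeq Z\times Y$, where $Y$ has Picard number one.
\end{proposition}

We can now put the two cases $d=0$ and $d\geq 1$ together.

\begin{theorem}\label{mainthm} A Fano manifold $X$ without birational contractions is weakly $2$-Fano if and only if
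$$X\simeq\mathcal{B}\times Y_1\times\ldots\times Y_k$$
for some $k\geq 0$, where $\mathcal{B}$ is the complete flag variety of a (possibly trivial) semisimple group, and the $Y_i$ are weakly $2$-Fano manifolds of Picard number one. In particular, a $2$-Fano manifold without birational contractions has Picard number one.
\end{theorem}

\begin{proof} Let $X$ be weakly $2$-Fano. We use induction on the Picard number, which we may assume to be at least two. Choose a minimal family for each extremal ray. If one of them has $d\geq 1$, then $X\simeq Z\times Y$ by Proposition \ref{split}. The factor $Z$ is again weakly $2$-Fano without birational contractions, and induction applies. Otherwise, all elementary contractions of $X$ are smooth $\mathbb{P}^1$-fibrations by Proposition \ref{degtwo}. By the main theorem of \cite{OSWW}, a Fano manifold with this property is a complete flag variety.\\[1ex]
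Conversely, $\ch_2(T_\mathcal{B})$ is half the sum of the squares of the positive roots. This is invariant under the Weyl group, and thus zero in rational cohomology. The second Chern character of a product is the sum of the pullbacks of those of the factors, so the products above are weakly $2$-Fano. The last statement follows from Theorem \ref{oneray}.
\end{proof}

\section{Classes of examples}\label{s4}

\subsection{Homogeneous spaces}

All effective divisors on a rational homogeneous space are nef, and a homogeneous space of a simple group is not a non-trivial product. Theorem \ref{mainthm} thus gives, without any case distinction by type:

\begin{corollary} Let $X$ be a rational homogeneous space of a simple group, of Picard number at least two. Then $X$ is weakly $2$-Fano if and only if it is the complete flag variety.
\end{corollary}

\subsection{Subvarieties and covers of products}

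Suppose that a Fano manifold $X$ admits a finite morphism to a product $Y_1\times\ldots\times Y_k$ of projective varieties with $\dim Y_i<\dim X$ for all $i$. The Stein factorizations of the projections are contractions of fibre type. If $X$ were $2$-Fano, all of them would contract the curves of a minimal family by Theorem \ref{oneray}, contradicting finiteness. Hence:

\begin{corollary} A $2$-Fano manifold admits no finite morphism to a product of projective varieties each of which has smaller dimension.
\end{corollary}

For instance, a smooth subvariety of $\mathbb{P}^m\times\mathbb{P}^n$ of codimension less than $\min(m,n)$ is never $2$-Fano. The same holds for a smooth subvariety of a flag variety whose dimension exceeds that of each Grassmannian onto which the flag variety projects. The subvariety need not be general, nor a complete intersection.

\subsection{Birational contractions}

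The product decomposition fails if birational contractions are allowed. Let $X$ be the blowup of $\mathbb{P}^n$ in a point, for $n\geq 2$, with hyperplane class $H$ and exceptional divisor $E$. Then
$$\ch_2(T_X)=\tfrac{n+1}{2}(H^2+E^2)=\tfrac{n+1}{2}(H-E)^2,$$
so $X$ is weakly $2$-Fano, as is well known. It is not of the form described in Theorem \ref{mainthm}. It is not $2$-Fano either, in accordance with Proposition \ref{degtwo}.\\[1ex]
By Theorem \ref{oneray}, a $2$-Fano manifold of Picard number at least two would have a birational contraction whose exceptional locus lies in the complement of $X^\circ$. Over a curve in this complement, all fibres of $\ev$ may be singular or of excess dimension, and Lemma \ref{semipos} is no longer available. This is the case of the question of \cite{AC2} which our argument leaves open.

\end{document}
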